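\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{palatino}
\usepackage{hyperref}

\title{Unstable motivic homotopy at infinity does not characterize affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\AA}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\BB}{\mathbf B}
\newcommand{\GG}{\mathbf G_m}
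\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\un}{\mathbf 1}
\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\HH}{\mathscr H}
\newcommand{\Han}{\mathscr H^{\an}}
\newcommand{\Ei}{\mathrm E^\infty}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\begin{abstract}
We construct an unstable motivic homotopy type at infinity for smooth varieties, using the complements of compact subsets in the Berkovich analytification. Its stabilization is the analytification of the stable type of Dubouloz, D\'eglise and {\O}stv{\ae}r. Unlike the stable type, it singles out the affine plane among topologically contractible smooth affine complex surfaces. Our main result is that the motivic open Poincar\'e conjecture, formulated with this invariant, is false over every field and in every dimension $n\geq 3$: there are smooth affine $\AA^1$-contractible varieties which have the unstable type at infinity of $\AA^n$ and are not isomorphic to $\AA^n$. The examples include the Russell cubic, all Koras--Russell threefolds of the first kind, and the Asanuma--Gupta counterexamples to cancellation. In characteristic zero we also show that $X\times\AA^2$ has the type at infinity of an affine space for every smooth $\AA^1$-contractible variety $X$.
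\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Contractible open manifolds are told apart by their ends. By a theorem of Stallings \cite{Sta}, such a manifold of dimension at least five is a Euclidean space as soon as it is simply connected at infinity. This statement is known as the open Poincar\'e conjecture. Asok and Doran \cite{AD} proposed to look for an algebraic counterpart, in which a motivic homotopy type at infinity would recognize $\AA^n$ among $\AA^1$-contractible varieties; see also \cite{AO}. The first test case is the Russell cubic
\begin{equation}\label{eq:russell}
x+x^2y+z^2+t^3=0.
\end{equation}
In characteristic zero it is $\AA^1$-contractible \cite{DF} and not isomorphic to $\AA^3$ \cite{ML}.

With this problem in view, Dubouloz, D\'eglise and {\O}stv{\ae}r \cite{DDO,DDO2} refined the boundary motive of Wildeshaus \cite{Wil} to a stable homotopy type at infinity $\Pi^\infty_k(X)\in\SH(k)$. They found that it takes the same value on all smooth affine $\AA^1$-contractible varieties of a given dimension \cite[Example 4.2.6]{DDO}. Since stable invariants fail in the same way in topology, this left two questions open. Is there an unstable type at infinity? If so, does it recognize affine space? We construct such a type, and we show that it does not.
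\vspace{0.1in}

Let $k$ be a field and $K\supset k$ a complete non-archimedean field, for instance $k(\!(\tau)\!)$. The Berkovich space $X^\an$ of $X_K$ is locally compact, so the topological definition of an end applies to it without change. For $X$ smooth we set
\begin{equation}\label{eq:def}
\Ei(X)=\big\{X^\an\sm Q\big\}_{Q\subset X^\an\text{ compact}}.
\end{equation}
This is a pro-object of the $\infty$-category $\Han$ obtained from smooth analytic spaces by imposing descent for open coverings and contracting the closed unit disc. No other relation is imposed, so an equivalence in $\Han$ remains one in Ayoub's rigid analytic homotopy theory \cite{Ayo}. The following properties show that \eqref{eq:def} is an invariant of the expected kind.
\begin{itemize}
\item If $X$ has a smooth compactification with strict normal crossing boundary, then $\Sigma^\infty\Ei(X)_+\simeq\Pi^\infty_k(X)^\an$ (Theorem~\ref{thm:stable}).
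\item For $n\geq2$ one has $\Ei(\AA^n)\simeq\AA^n\sm0$ (Example~\ref{ex:An}).
\item A topologically contractible smooth affine complex surface with the unstable type at infinity of $\AA^2$ is isomorphic to $\AA^2$ (Theorem~\ref{thm:surfaces}). All such contractible surfaces have the same stable type at infinity.
\item In characteristic zero, $\Ei(X\times\AA^m)\simeq\Ei(\AA^{n+m})$ for every smooth $\AA^1$-contractible $X$ of dimension $n$ and every $m\geq2$ (Theorem~\ref{thm:products}). This parallels Stallings' result on products of contractible manifolds.
\end{itemize}
\vspace{0.1in}

Our main computation is carried out in Section~\ref{sec:KR}. For the Russell cubic, and more generally for every deformed Koras--Russell threefold $X$ of the first kind in characteristic zero, Theorem~\ref{thm:KR} gives an equivalence
\begin{equation}\label{eq:main}
\Ei(X)\simeq\AA^3\sm0\simeq\Ei(\AA^3).
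\end{equation}
These threefolds have moduli of arbitrarily large dimension. The difficulty in \eqref{eq:main} is that analytic annuli of different radii become equivalent only after a suspension, so there is no flow with which to shrink a compact set. We isolate the part of the end that surrounds the $y$-axis. The contractibility of $X$ implies that this part becomes contractible when one line is attached to it. After it has been collapsed, what remains is glued from suspensions, and there the radii no longer matter.

In Section~\ref{sec:higher} we prove a theorem on families over the affine line which raises the dimension. It leads to the following conclusion (Theorem~\ref{thm:main}).
\begin{quote}
\emph{Over every field and for every $n\geq3$ there is a smooth affine $\AA^1$-contractible hypersurface $X\subset\AA^{n+1}$ such that $\Ei(X)\simeq\Ei(\AA^n)$ and $X\not\cong\AA^n$.}
\end{quote}
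The varieties themselves are known, as are their contractibility and the fact that they are not affine spaces \cite{ML,DF,DG,Gup1,Gup2}. What is new is the determination of their ends.
\vspace{0.1in}

Non-archimedean punctured neighborhoods of a boundary divisor appear in the work of Thuillier \cite{Thu} and of Ben-Bassat and Temkin \cite{BT}. Stable motivic invariants of tubes were studied by Levine \cite{Lev} and by Ayoub, Ivorra and Sebag \cite{AIS}. The category $\Han$ is a variant of Ayoub's construction; see \cite{Sch} for \'etale motives of Berkovich spaces. The closest earlier unstable results concern the complement of a \emph{point}. Choudhury and Roy \cite{CR2} showed that a punctured Koras--Russell threefold of the first kind is a motivic sphere, and Madhavan Vijayalakshmi \cite{Mad} extended this to higher dimensions. To reach the end one has to remove arbitrarily large compact sets.

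\medskip
\noindent\emph{Remark.}
The question in \cite{AD,AO} comes without a definition of the unstable type, and our answer refers to \eqref{eq:def}. It therefore covers every invariant of the form $\colim_QF(X^\an\sm Q)$, where $F$ is a disc-invariant sheaf of spaces. It makes no claim about invariants which lack descent or disc invariance. We do not know whether every smooth affine $\AA^1$-contractible variety of dimension $n\geq 3$ has the type at infinity of $\AA^n$.

\subsubsection*{Conventions}
The fields $k\subset K$ are fixed, and the absolute value of $K$ is nontrivial. A variety is a separated $k$-scheme of finite type. Colimits are homotopy colimits. We omit the superscript ``an'' when no confusion can arise. We write $B(r)=\{|u|\leq r\}$, $D(R)=\{|u|<R\}$ and $A(r,R)=\{r<|u|<R\}$ for $0\leq r<R\leq\infty$. We put $\BB=B(1)$ and $T=\AA^1/\GG\simeq S^1\wedge\GG$.

\section{Preliminaries and notation}

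\subsection{Analytic motivic spaces}

\begin{num}
Let $\An$ be the category of $K$-analytic spaces, in the sense of \cite{Ber}, which are open subspaces of some $V^\an\times\BB^m$ with $V$ a smooth variety over $K$. We give it the topology of open coverings. Let $\Han$ be the $\infty$-category of sheaves of spaces $F$ on $\An$ such that $F(U)\to F(U\times\BB)$ is an equivalence for all $U$. The localization functor from presheaves to $\Han$ preserves finite products, and products in $\Han$ commute with colimits in each variable. A morphism $U\times\BB\to V$ gives a homotopy between its restrictions to $0$ and $1$. In particular, multiplication by $\BB$ contracts $D(R)$ for all $R\leq\infty$.

Objects of $\An$ define smooth rigid analytic spaces, and open coverings define coverings. Hence there are colimit-preserving functors from $\Han$ to the Nisnevich and \'etale homotopy categories of rigid analytic spaces with interval $\BB$.
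\end{num}

\begin{num}\label{num:rules}
We write $A'/A$ for the cofiber of a map $A\to A'$, and $\Sigma A=*/A$ for the unreduced suspension. The join $A*S$ is the pushout of $A\leftarrow A\times S\to S$. We call a map \emph{negligible} if its cofiber is contractible. Such a map need not be an equivalence. We shall use the following rules repeatedly.
\begin{enumerate}
\item[(R1)] For open subsets $U,V$ of a space in $\An$, the union $U\cup V$ is the pushout of $U\leftarrow U\cap V\to V$. Thus $U\to U\cup V$ is an equivalence, or negligible, if $U\cap V\to V$ is. For $Z$ closed in $M$, the quotient $M/(M\sm Z)$ does not change when $M$ is replaced by an open neighborhood of $Z$ (excision).
\item[(R2)] Maps $A\to A'\to A''$ give a cofiber sequence $A'/A\to A''/A\to A''/A'$. So if $A\to A'$ is negligible, then $A''/A\to A''/A'$ is an equivalence. It follows that negligible maps are closed under composition, and that they induce equivalences $\Sigma A\simeq\Sigma A'$ and $A_+\wedge T\simeq A'_+\wedge T$.
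\item[(R3)] If $S$ is pointed, then $A*S\simeq\Sigma A\wedge S$ naturally in $A$. Indeed, collapsing the contractible space $A*\{\mathrm{pt}\}$ in $A*S$ gives the cofiber of $A_+\wedge S\to S$. So the join with a pointed space takes negligible maps to equivalences.
\item[(R4)] Given $S\to M\to J\to J'$ with $S\to J$ and $S\to J'$ negligible, the map $J/M\to J'/M$ is an equivalence. Indeed, both sides are the cofiber of $M/S\to *$.
\end{enumerate}
If $M_1,M_2$ are contractible and $Z_i\subset M_i$ is closed, then (R1) gives
\begin{equation}\label{eq:join}
(M_1\times M_2)\sm(Z_1\times Z_2)\simeq(M_1\sm Z_1)*(M_2\sm Z_2).
\end{equation}
\end{num}

\begin{lm}\label{lm:etale}
Let $\psi\colon V\to V'$ be a morphism of smooth varieties. Let $Z\subset V$ be a closed subvariety such that $\psi$ is \'etale along $Z$ and $\psi|_Z$ is an immersion. Then every compact subset of $Z^\an$ has an open neighborhood in $V^\an$ on which $\psi^\an$ is an open immersion.
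\end{lm}
\begin{proof}
At a point of $Z^\an$ the map $\psi^\an$ is \'etale and induces an isomorphism of completed residue fields. So it is a local isomorphism there, by \cite[Theorem 3.4.1]{Ber}. A local homeomorphism of Hausdorff spaces which is injective on a compact set is injective on a neighborhood of that set.
\end{proof}

Let $\HH(k)$ be the Morel--Voevodsky $\infty$-category of motivic spaces \cite{MV}.

\begin{prop}
The functor $X\mapsto X^\an$ extends to a functor $\HH(k)\to\Han$ which preserves colimits and finite products.
\end{prop}
\begin{proof}
Since $\AA^{1,\an}$ is contractible, we only need to see that Nisnevich squares become pushouts. Let $U\subset X$ be open with reduced complement $Z$, and let $p\colon V\to X$ be \'etale and an isomorphism over $Z$. The pushout $P$ of $U^\an\leftarrow p^{-1}(U)^\an\to V^\an$ in sheaves is a sheaf of sets, because the second map is a monomorphism. By Lemma~\ref{lm:etale}, $p^\an$ is a local isomorphism at the unique point above any point of $Z^\an$. Hence $P\to X^\an$ is an epimorphism. For the same reason, two sections of $V^\an$ with the same image in $X^\an$ locally either coincide or lie over $U^\an$. Hence $P\to X^\an$ is a monomorphism.
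\end{proof}

In particular, $\AA^1$-contractible varieties are contractible in $\Han$, and $\AA^n\sm0\simeq T^{\wedge(n-1)}\wedge\GG$ there. Inverting $T$ in pointed objects gives a stable $\infty$-category $\SH^\an$ and an exact functor $(-)^\an\colon\SH(k)\to\SH^\an$.

\subsection{Annuli and polydiscs}

\begin{lm}\label{lm:collar}
\leavevmode
\begin{enumerate}
\item Let $V\in\An$ and let $h_0\leq h_1<h_2$ be continuous functions $V\to[0,\infty]$. The inclusion $\{h_1<|u|<h_2\}\subset\{h_0<|u|<h_2\}$ of open subsets of $V\times\AA^1$ is negligible.
\item Every inclusion $A(r',R')\subset A(r,R)$ is negligible, and $D(R)/A(r,R)\to T$ is an equivalence.
\item Let $Z$ be closed in $M\in\An$. Suppose that an open neighborhood of $Z$ admits an open immersion into $\GG\times\AA^1$ taking $Z$ onto $\{0<|u|\leq r\}\times\{0\}$. Then $M\sm Z\to M$ is negligible.
\item If $n\geq2$ and $A(r,R)$ has a $K$-point, then $D(R)^n\sm B(r)^n\to\AA^n\sm0$ is an equivalence.
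\end{enumerate}
\end{lm}
\begin{proof}
(1) Put $P_i=\{h_i<|u|\leq\infty\}\subset V\times\PP^1$. By excision the cofiber is $P_0/P_1$. Multiplying $1/u$ by $\BB$ retracts both $P_0$ and $P_1$ onto $V\times\{\infty\}$.

(2) Apply (1) to the coordinates $u$ and $1/u$, and then use (R2).

(3) By excision the cofiber is $(\GG/A(r,\infty))\wedge T$, which is contractible by (2).

(4) By \eqref{eq:join} the map is the $n$-fold join of $A(r,R)\to\GG$. Change one factor at a time and use (2) and (R3).
\end{proof}

\section{Unstable homotopy at infinity}

\subsection{Definitions and a first example}

\begin{df}
The \emph{unstable motivic homotopy type at infinity} of a smooth variety $X$ is the object $\Ei(X)=\{X^\an\sm Q\}_Q$ of $\Pro(\Han)$, where $Q$ runs through the compact subsets of $X^\an$.
\end{df}

Thus $\Map(\Ei(X),F)=\colim_QF(X^\an\sm Q)$ for $F\in\Han$. The construction is covariant for proper morphisms, and there is a natural map $\Ei(X)\to X^\an$. For inductive arguments we need a slightly more precise notion than an abstract equivalence with a sphere.

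\begin{df}\label{df:standard}
Let $X$ be a smooth variety of dimension $n\geq2$ and $o\in X(k)$. We call $(X,o)$ \emph{standard at infinity} if
\begin{enumerate}
\item[(a)] $X^\an\sm o\simeq\AA^n\sm0$ in $\Han$, and
\item[(b)] every compact subset of $X^\an$ lies in a compact set $Q\ni o$ for which $X^\an\sm Q\to X^\an\sm o$ is an equivalence.
\end{enumerate}
In this case $\Ei(X)$ is equivalent to the constant pro-object $\AA^n\sm0$.
\end{df}

\begin{ex}\label{ex:An}
For $n\geq2$, the pair $(\AA^n,0)$ is standard at infinity by Lemma~\ref{lm:collar}(4).
\end{ex}

\subsection{Comparison with the stable type}

\begin{num}\label{num:snc}
Let $\bar X$ be a smooth proper variety and $X$ the complement of a strict normal crossing divisor $\partial X=\bigcup_{i\in I}\partial_iX$, all of whose strata $\partial_JX=\bigcap_{j\in J}\partial_jX$ are smooth. We set
$$
\partial=\colim_{\varnothing\neq J\subset I}\partial_JX\in\HH(k),\qquad\dot X=\bar X/\partial .
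$$
\end{num}

\begin{thm}\label{thm:stable}
In the setting of \ref{num:snc} there is a pushout square in $\Pro(\Han)$
$$
\xymatrix@=18pt{\Ei(X)\ar[r]\ar[d]&X^\an\ar[d]\\ \partial^\an\ar[r]&\bar X^\an}
$$
Consequently $X^\an/\Ei(X)\simeq\dot X^\an$ and $\Sigma^\infty\Ei(X)_+\simeq\Pi^\infty_k(X)^\an$.
\end{thm}
\begin{proof}
For a compact subset $Z$ of $M\in\An$, let $[M,Z]$ be the pro-object of open neighborhoods of $Z$. Let $U$ and $U'$ run through the neighborhoods of compact sets $Z$ and $Z'$. Then the sets $U\cup U'$ and $U\cap U'$ are cofinal among the neighborhoods of $Z\cup Z'$ and $Z\cap Z'$. A levelwise pushout is a pushout of pro-objects, so
\begin{equation}\label{eq:germs}
[M,Z\cup Z']\simeq[M,Z]\sqcup_{[M,Z\cap Z']}[M,Z'].
\end{equation}

Let $V\subset\bar X$ be a smooth closed subvariety of codimension $c$. We claim that $[V^\an,Z]\to[\bar X^\an,Z]$ is an equivalence for every compact $Z\subset V^\an$. Zariski locally, the pairs $(\bar X,V)$ and $(V\times\AA^c,V\times0)$ have a common \'etale neighborhood of $V$; see the proof of \cite[\S3, Theorem 2.23]{MV}. By Lemma~\ref{lm:etale} they are analytically isomorphic near each point of $V^\an$. If $Z$ lies in one such chart, it has a basis of neighborhoods $U\times D(\delta)^c$ with $U$ open in $V^\an$, and the claim follows. In general $Z$ is a finite union of such compact sets, and we conclude by induction using \eqref{eq:germs}.

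The claim gives $[\bar X^\an,\partial_JX^\an]\simeq\partial_JX^\an$, and then \eqref{eq:germs} gives $[\bar X^\an,\partial X^\an]\simeq\partial^\an$. As $N$ runs through the open neighborhoods of $\partial X^\an$, the sets $N\cap X^\an$ run through the complements of the compact subsets of $X^\an$. Since $\bar X^\an=N\cup X^\an$, we obtain the square.

The $\infty$-category $\Pro(\SH^\an)$ is stable, so the stabilized square is also a pullback. By \cite[Theorem 5.1.7]{DDO} we have $\Sigma^\infty\partial_+\simeq\Pi_k(\partial X)$. By \cite[Remark 3.2.5]{DDO}, $\Pi^\infty_k(X)$ is the fiber of $\Pi_k(\partial X)\oplus\Pi_k(X)\to\Pi_k(\bar X)$. This proves the last assertion.
\end{proof}

\subsection{Products with affine spaces}

\begin{thm}\label{thm:products}
Let $k$ be of characteristic zero, and let $X$ be a smooth $\AA^1$-contractible variety of dimension $n\geq1$. Then $\Ei(X\times\AA^m)\simeq\AA^{n+m}\sm0$ for all $m\geq2$.
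\end{thm}
\begin{proof}
Choose a compactification as in \ref{num:snc}. The sets $Q\times B(r)^m$ are cofinal among the compact subsets of $(X\times\AA^m)^\an$. Since $X^\an$ is contractible, \eqref{eq:join}, (R3) and Lemma~\ref{lm:collar}(4) identify their complements with $X^\an/(X^\an\sm Q)\wedge(\AA^m\sm0)$. Theorem~\ref{thm:stable} then gives
$$
\Ei(X\times\AA^m)\simeq\big(\dot X\wedge(\AA^m\sm0)\big)^\an .
$$
Being $\AA^1$-contractible, $X$ has a rational point $o$. Consider the collapse map $c\colon\dot X\to\bar X/(\bar X\sm o)\simeq T^{\wedge n}$. It suffices to show that $c\wedge(\AA^m\sm0)$ is an equivalence in $\HH(k)$.

Let $\pi$ be the structure morphism of $X$. By localization, $\Sigma^\infty c$ is the restriction map $\pi_*\pi^!\un\to o^*\pi^!\un$. As $K_0(X)=\ZZ$, we have $\pi^!\un\simeq\Th(T_X)\simeq\pi^*\un(n)[2n]$. As $\Sigma^\infty X_+\simeq\un$, restriction to $o$ is an equivalence $\pi_*\pi^*F\to F$ for every $F\in\SH(k)$. Hence $\Sigma^\infty c$ is an equivalence.

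Bachmann \cite[Theorem 1.3]{Bac2} proves that in characteristic zero $\Sigma^\infty$ is conservative on those $\AA^1$-simply connected pointed spaces which are built by colimits from spaces $V_+\wedge\GG$. The source and target of $c\wedge(\AA^m\sm0)$ are built in this way. The smooth proper variety $\bar X$ is $\AA^1$-connected, because its generic point is $\AA^1$-connected to $o$ inside $X$ \cite{BHS}. So $\dot X$ is $\AA^1$-connected. Since $m\geq2$, the source and target are suspensions of $\AA^1$-connected spaces, and they are $\AA^1$-simply connected by \cite[Theorem 6.38]{Mor}. Bachmann's theorem applies.
\end{proof}

\subsection{The case of surfaces}

In this subsection $k=\CC$ and $K=\CC(\!(\tau)\!)$. We show that $\Ei$ retains non-abelian information.

\begin{prop}\label{prop:pi1}
In the setting of \ref{num:snc}, suppose that $\partial X$ is connected and that $\Ei(X)\simeq\AA^n\sm0$ with $n\geq2$. Then the fundamental group at infinity of $X(\CC)$ has no nontrivial finite quotient.
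\end{prop}
\begin{proof}
For a finite group $G$, let $BG(U)$ be the groupoid of finite \'etale $G$-torsors on $U\in\An$. This is a sheaf, and we check that it is $\BB$-invariant. The residue characteristic is zero. So on each fiber of $U\times\BB\to U$, a torsor is isomorphic to the pullback of its restriction to the zero section \cite[\S6.3]{Ber}. The isomorphism is unique once normalized along the zero section, and it extends to a neighborhood of the compact fiber. These extensions glue, so $BG\in\Han$.

A pointed map $\AA^n\sm0\to BG$ amounts to a pointed map from $S^{n-2}\wedge\GG^{\wedge n}$ to a finite \'etale $K$-group. It is trivial because $\GG^n$ is connected. The hypothesis therefore implies that every $G$-torsor on the complement of a compact subset of $X^\an$ is pulled back from $K$ on the complement of a larger compact subset.

Now let $N$ be a regular neighborhood of $\partial X(\CC)$ in $\bar X(\CC)$, and take a connected $G$-covering of $N\sm\partial X(\CC)$. By the Grauert--Remmert theorem it extends to a normal finite covering $\tilde N\to N$. Applying GAGA on the infinitesimal neighborhoods of $\partial X$, we obtain a finite covering of the formal completion of $\bar X$ along $\partial X$. Extend scalars to $\CC[[\tau]]$ and pass to generic fibers. This gives a finite covering $\tilde{\mathcal T}\to\mathcal T$ of the tube of $\partial X$, which is an open neighborhood of $\partial X^\an$ in $\bar X^\an$. It is a $G$-torsor away from $\partial X^\an$. By the previous paragraph, after a finite extension of $K$ it splits over $\mathcal T'\sm\partial X^\an$ for a smaller neighborhood $\mathcal T'$.

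Let $e_i$ be the ramification index of $\tilde N\to N$ along $\partial_iX$. On a small disc transversal to $\partial_iX$ at a general complex point, $\tilde{\mathcal T}$ is a sum of Kummer coverings of degree $e_i$. Hence all $e_i$ equal $1$, and both coverings are \'etale. By the Riemann extension theorem for idempotents, the splitting extends across $\partial X^\an$. By GAGA the induced covering of $\partial X$ splits over an extension of $\CC$, hence over $\CC$. Since $N$ retracts onto $\partial X(\CC)$ and $\tilde N$ is connected, $G$ is trivial.
\end{proof}

\begin{thm}\label{thm:surfaces}
Let $X$ be a smooth affine complex surface with $X(\CC)$ contractible. If $\Ei(X)\simeq\Ei(\AA^2)$, then $X\cong\AA^2$.
\end{thm}
\begin{proof}
The boundary of $X$ is connected. Its fundamental group at infinity is that of a closed graph manifold, so it is residually finite \cite{Hem}. By Proposition~\ref{prop:pi1} it is trivial. A smooth contractible complex surface which is simply connected at infinity is isomorphic to $\AA^2$, by Ramanujam's theorem \cite{Ram}.
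\end{proof}

\begin{rem}
Every smooth contractible complex surface has the motive of a point \cite{Aso}, and hence the suspension spectrum of a point \cite{Bac1}. The computation in \cite[Example 4.2.6]{DDO} then gives $\Pi^\infty_\CC(X)\simeq\Pi^\infty_\CC(\AA^2)$. So $\Ei$ distinguishes Ramanujam's surface from the plane, while $\Pi^\infty_\CC$ does not.
\end{rem}

\section{Koras--Russell threefolds}\label{sec:KR}

\subsection{Statement and local coordinates}

\begin{num}\label{num:KR}
Let $k$ be of characteristic zero. Fix integers $a,b,d\geq2$ with $\gcd(a,b)=1$ and a polynomial $q\in k[x]$ with $q(0)=1$. Put
$$
f=z^a-t^b,\qquad w=xq(x),\qquad X=\{f=w+x^dy\}\subset\AA^4,
$$
and let $o$ be the origin. Up to rescaling the coordinates, these are the deformed Koras--Russell threefolds of the first kind. The cubic \eqref{eq:russell} is the case $(a,b,d,q)=(2,3,2,1)$. They are smooth, they are $\AA^1$-contractible by \cite{DF}, and none of them is isomorphic to $\AA^3$; see also \cite[Propositions 1 and 5]{DG}.
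\end{num}

\begin{thm}\label{thm:KR}
The pair $(X,o)$ is standard at infinity. In particular $\Ei(X)\simeq\Ei(\AA^3)$.
\end{thm}

The proof occupies the rest of this section. It uses the characteristic only through the contractibility of $X$. From now on all spaces are analytic.

\begin{num}\label{num:coordinates}
Fix real numbers $\rho,r,R>1$. Choose $0<\varepsilon<1$ such that $|q(x)-1|<1$ on $B(\varepsilon)$ and $2\rho\varepsilon^{d-1}\leq1$. We write $p=(z,t)$ for a point of $\AA^2$, and we set
$$
\Gamma=\{f=0\},\quad N=\{|f|<\varepsilon\},\quad N^\circ=N\sm\Gamma,\quad
P=\{|z|\leq r^b,\ |t|\leq r^a\},\quad U=\AA^2\sm P.
$$
The weighted scaling $(z,t)\mapsto(\theta^bz,\theta^at)$, $\theta\in\BB$, contracts $N$. In $X$ we consider the open sets
$$
X_\varepsilon=\{|x|<\varepsilon\},\qquad W=\{x\neq0\},\qquad W_\varepsilon=W\cap X_\varepsilon,\qquad\Omega=\{|x|<\varepsilon,\ |x^{d-1}y|<1\}.
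$$
The coordinates $(x,p)$ give $W\cong\GG\times\AA^2$ and $W_\varepsilon\cong A(0,\varepsilon)\times\AA^2$.

Let $O=\{|x|<\varepsilon,\ |x^{d-1}y|<1\}$ in the $(x,y)$-plane. It is covered by the interiors of the closed bidiscs centered at the origin that it contains. On each of them, the map $(x,y)\mapsto(w+x^dy,y)$ has the form $(x(1+h),y)$ with $\|h\|<1$, so it is an automorphism preserving $|x|$. It is therefore an automorphism of $O$. Hence the coordinates $(p,y)$ give an isomorphism
\begin{equation}\label{eq:Omega}
\Omega\cong\{(p,y):|f(p)|<\varepsilon,\ |f(p)^{d-1}y|<1\}.
\end{equation}
On $\Omega$ we have $x=\xi(f(p),y)$ for an analytic function $\xi$ on $O$, and $|x|=|f(p)|$. The function $\xi(-,0)$ is an automorphism of $A(0,\varepsilon)$. By the choice of $\varepsilon$, the set $\Omega$ contains
$$
\Omega_0=\{|x|<\varepsilon,\ |y|<2\rho\}\cong N\times D(2\rho).
$$
\end{num}

\subsection{Consequences of contractibility}

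\begin{lm}\label{lm:Xeps}
The inclusions $X_\varepsilon\to X$ and $X_\varepsilon\sm o\to X\sm o$ are equivalences. In particular $X_\varepsilon$ is contractible.
\end{lm}
\begin{proof}
The point $(1,1)$ is smooth on $\Gamma$. So there are polynomials $z(x),t(x)$ with constant term $1$ and $f(z(x),t(x))\equiv w$ modulo $x^d$. They define a section $\gamma\colon\AA^1\to X\sm o$ of $x$. It induces equivalences $\GG\to W$ and $A(0,\varepsilon)\to W_\varepsilon$. By (R1), each of the two inclusions is a pushout of $A(0,\varepsilon)\to\GG$ along $\gamma$. Since $\gamma$ extends over $D(\varepsilon)$, each is also a pushout of the equivalence $D(\varepsilon)\to D(\varepsilon)\cup\GG=\AA^1$.
\end{proof}

\begin{lm}\label{lm:knot}
The map $f\colon N^\circ\to A(0,\varepsilon)$ is negligible, and $f\colon\AA^2/(\AA^2\sm\Gamma)\to T$ is an equivalence.
\end{lm}
\begin{proof}
We have $X_\varepsilon=W_\varepsilon\cup\Omega$. In the coordinates \eqref{eq:Omega}, scaling $y$ retracts $\Omega$ onto the contractible space $N$, and $W_\varepsilon\cap\Omega$ onto $N^\circ$. Thus the contractible space $X_\varepsilon$ is the cofiber of $\xi(f,0)\colon N^\circ\to A(0,\varepsilon)$. This proves the first assertion. By excision the second map is $N/N^\circ\to D(\varepsilon)/A(0,\varepsilon)$, which is the suspension of the first.
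\end{proof}

\begin{num}
Choose $\lambda\in K$ with $|\lambda|>r$. Put $p_0=(\lambda^b,\lambda^a)\in\Gamma\cap U$, and let $L=\{x=0,\ p=p_0\}\subset X$. This is an affine line with coordinate $y$. Define
$$
C=\{|x|<\varepsilon,\ |y|>\rho\}\quad\subset\quad C'=\{|x|<\varepsilon,\ y\neq0\}.
$$
The next lemma allows us to collapse $C$ without knowing its homotopy type.
\end{num}

\begin{lm}\label{lm:collapse}
If $E\subset X$ is an open set containing $C$ and $L$, then $E$ is naturally the cofiber of $L/(L\cap C)\to E/C$. The same holds with $C'$ in place of $C$.
\end{lm}
\begin{proof}
We have $X_\varepsilon=C\cup\Omega$. In the coordinates \eqref{eq:Omega}, the weighted scaling of $p$ shows that $y\colon\Omega\to\AA^1$ and $y\colon\Omega\cap C\to A(\rho,\infty)$ are equivalences. So their sections $L\to\Omega$ and $L\cap C\to\Omega\cap C$ are equivalences. Hence
$$
C\sqcup_{L\cap C}L\simeq C\sqcup_{\Omega\cap C}\Omega\simeq X_\varepsilon\simeq *.
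$$
It follows that $E\to E/(C\sqcup_{L\cap C}L)$ is an equivalence. By (R2) the target is the stated cofiber. For $C'$, replace $\rho$ by $0$ in this argument.
\end{proof}

\subsection{Comparison of quotients}

\begin{num}\label{num:sector}
Choose integers $i,j$ with $ai-bj=1$. The formulas $z=\sigma^bv^i$, $t=\sigma^av^j$ define coordinates $(\sigma,v)$ on the torus $\{zt\neq0\}$, in which
$$
v=z^a/t^b,\qquad f=\sigma^{ab}v^{bj}(v-1),\qquad\Gamma\sm0=\{v=1\}.
$$
The map $v\mapsto v^{bj}(v-1)$ is an isomorphism from $\{|v-1|<1\}$ onto $D(1)$. Put $c=r^{ab}>1$. If $p\in U$ and $|f(p)|<c$, then $|z^a-t^b|<\max(|z^a|,|t^b|)$, so $|v-1|<1$ and $|\sigma|>r$. We obtain an isomorphism
\begin{equation}\label{eq:sector}
(\sigma,f)\colon\{p\in U:|f(p)|<c\}\xrightarrow{\ \cong\ }A(r,\infty)\times D(c).
\end{equation}
We set $U_0=\{p\in U:|f(p)|>1\}$.
\end{num}

\begin{lm}\label{lm:plane}
The map $f\colon\AA^2/U_0\to T$ is an equivalence.
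\end{lm}
\begin{proof}
By Lemma~\ref{lm:knot} and (R2), it suffices to show that each inclusion in
$$
U_0\ \subset\ U\sm\Gamma\ \subset\ (U\sm\Gamma)\cup\{ztf\neq0\}\ \subset\ \AA^2\sm\Gamma
$$
is negligible. By (R1) and \eqref{eq:sector}, the first is a pushout of $A(r,\infty)\times A(1,c)\to A(r,\infty)\times A(0,c)$. The second is a pushout of the inclusion of $\{|\sigma|>h(v)\}$ in $\{\sigma\neq0\}$ over the base $\{v\neq0,1\}$, where
$$
h(v)=r\min\big(|v|^{-i/b},|v|^{-j/a}\big).
$$
Both are negligible by Lemma~\ref{lm:collar}(1). The third inclusion adds the disjoint closed sets $\{t=0,\ 0<|z|\leq r^b\}$ and $\{z=0,\ 0<|t|\leq r^a\}$. It is negligible by two applications of Lemma~\ref{lm:collar}(3).
\end{proof}

\begin{num}\label{num:Q}
We now define
$$
Q=\{|x|\leq R,\ p\in P\}\sm C,\qquad E=X\sm Q=C\cup\{|x|>R\}\cup\{p\in U\}.
$$
The set $Q$ is closed. On it, $|y|\leq\rho$ where $|x|<\varepsilon$, and $|y|\leq\varepsilon^{-d}|f-w|$ elsewhere. So $Q$ is bounded, hence compact. It contains $\{|x|\leq R,\ |y|\leq\rho,\ p\in P\}$. Therefore every compact subset of $X$ lies in such a set $Q$ once $\rho$, $r$ and $R$ are large enough.
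\end{num}

\begin{prop}\label{prop:W}
The map $(E\cap W)/(C\cap W)\to W/(C'\cap W)$ is an equivalence.
\end{prop}
\begin{proof}
We work in the coordinates $(x,p)$ on $W$, where $x^dy=f-w$. Put
$$
J=\big(A(R,\infty)\times\AA^2\big)\cup(\GG\times U),
$$
so that $E\cap W=J\cup(C\cap W)$. Let $p_1=(\lambda^b,0)\in U_0$, and consider the subspaces $S\subset M_0\subset M\subset M'$ of $W_\varepsilon$ given by
\begin{align*}
S&=A(0,\varepsilon)\times\{p_1\},& M&=C\cap J=\{0<|x|<\varepsilon,\ p\in U,\ |f-w|>\rho|x|^d\},\\
M_0&=A(0,\varepsilon)\times U_0,& M'&=C'\cap W=\{0<|x|<\varepsilon,\ f\neq w\}.
\end{align*}
By excision, the map in the statement is $J/M\to W/M'$.

\emph{Step 1.} The space $J$ is the pushout of $A(R,\infty)\leftarrow A(R,\infty)\times U\to\GG\times U$. Hence
$$
J/(\GG\times\{p_1\})\simeq\big(\GG/A(R,\infty)\big)\wedge(U,p_1)\simeq *.
$$
As $S\to\GG\times\{p_1\}$ is negligible, so are $S\to J$ and $S\to W$. The map $S\to W_\varepsilon$ is an equivalence. By (R4) the maps
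$$
J/M\to W/M\leftarrow W_\varepsilon/M\qquad\text{and}\qquad W_\varepsilon/M'\to W/M'
$$
are equivalences. It remains to show that the middle map $\beta$ in
$$
W_\varepsilon/M_0\xrightarrow{\ \alpha\ }W_\varepsilon/M\xrightarrow{\ \beta\ }W_\varepsilon/M'\xrightarrow{\ \delta\ }
\frac{A(0,\varepsilon)\times\AA^1}{A(0,\varepsilon)\times\GG}=A(0,\varepsilon)_+\wedge T
$$
is an equivalence. Here $\delta$ is induced by $(x,f-w)$. We prove that $\alpha$, $\delta$ and $\delta\beta\alpha$ are equivalences.

\emph{Step 2: the map $\alpha$.} Put $g=f-w$. Since $|w|<1<c$ on $W_\varepsilon$, the isomorphism \eqref{eq:sector} shows that $(x,\sigma,g)$ identifies $W_\varepsilon\cap\{p\in U,\ |f|<c\}$ with $A(0,\varepsilon)\times A(r,\infty)\times D(c)$. This open set contains $M\sm M_0$. It meets $M_0$ in $\{1<|g|<c\}$ and $M$ in $\{\rho|x|^d<|g|<c\}$. By (R1) and Lemma~\ref{lm:collar}(1), the inclusion $M_0\to M$ is negligible. So $\alpha$ is an equivalence by (R2).

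\emph{Step 3: the map $\delta$.} The complement of $M'$ in $W_\varepsilon$ is $\{y=0\}$. It has the neighborhood $\Omega_0\cap W\cong N^\circ\times D(2\rho)$. By excision, $W_\varepsilon/M'\simeq N^\circ_+\wedge T$. Compose $\delta$ with the automorphism $(x,g)\mapsto(x,x^{-d}g)$ of its target. The result is $(p,y)\mapsto(\xi(f(p),y),y)$. The homotopy $(\xi(f(p),\theta y),y)$, $\theta\in\BB$, deforms it to $\xi(f,0)_+\wedge T$. This is an equivalence by Lemma~\ref{lm:knot} and (R2).

\emph{Step 4: the composite.} On $M_0$ we have $|f|>1>|w|$. So $(x,f-\theta w)$, $\theta\in\BB$, is a homotopy of maps of pairs. It deforms $\delta\beta\alpha$ to
$$
\mathrm{id}\wedge f\colon A(0,\varepsilon)_+\wedge(\AA^2/U_0)\to A(0,\varepsilon)_+\wedge T,
$$
which is an equivalence by Lemma~\ref{lm:plane}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KR}}

We first verify condition (b) of Definition~\ref{df:standard} for the compact set $Q$ of \ref{num:Q}. Let
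$$
Q'=\{x=y=0,\ p\in\Gamma\cap P\}\subset Q,\qquad E'=X\sm Q'.
$$
We show that both inclusions $E\subset E'\subset X\sm o$ are equivalences.

Put $V=\Omega_0\cap\{p\in U\}\cong(N\cap U)\times D(2\rho)$. There are open coverings
$$
E=C\cup(E\cap W)\cup V,\qquad E'=C'\cup W\cup V.
$$
So $E/C\to E'/C'$ is the map between the pushouts of the rows of
$$
\xymatrix@R=16pt@C=20pt{
(E\cap W)/(C\cap W)\ar[d]&(V\cap W)/(C\cap V\cap W)\ar[l]\ar[r]\ar[d]&V/(C\cap V)\ar[d]\\
W/(C'\cap W)&(V\cap W)/(C'\cap V\cap W)\ar[l]\ar[r]&V/(C'\cap V)}
$$
The left vertical map is an equivalence by Proposition~\ref{prop:W}. The other two are obtained from the equivalence $D(2\rho)/A(\rho,2\rho)\to D(2\rho)/A(0,2\rho)$ by smashing with $(N^\circ\cap U)_+$ and $(N\cap U)_+$. Hence $E/C\to E'/C'$ is an equivalence. So is $L/(L\cap C)\to L/(L\cap C')$, by Lemma~\ref{lm:collar}(2). Since $L\subset E$, Lemma~\ref{lm:collapse} shows that $E\to E'$ is an equivalence.

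The inclusion $E'\to X\sm o$ is a pushout of $\Omega_0\sm Q'\to\Omega_0\sm o$. By \eqref{eq:join}, the latter map is the join of
$$
N\sm(\Gamma\cap P)\to N\sm0
$$
with $A(0,2\rho)$. The displayed map adds the set $\{v=1,\ 0<|\sigma|\leq r\}$, so it is negligible by Lemma~\ref{lm:collar}(3). As $A(0,2\rho)$ has a $K$-point, (R3) completes the proof of (b).

For condition (a), Lemmas~\ref{lm:Xeps} and~\ref{lm:collapse} identify $X\sm o$ with the cofiber of $L/(L\cap C')\to(X_\varepsilon\sm o)/C'$. By excision to $\Omega_0$, this map is the inclusion $T\to(N\sm0)_+\wedge T$ at $p_0$. Moreover $\Sigma(N\sm0)\simeq N/(N\sm0)\simeq T^{\wedge2}$. Therefore
$$
X\sm o\simeq(N\sm0,p_0)\wedge T\simeq\Sigma(N\sm0)\wedge\GG\simeq T^{\wedge2}\wedge\GG\simeq\AA^3\sm0 .
$$
This proves the theorem.\qed

\section{Failure of the motivic open Poincar\'e conjecture}\label{sec:higher}

\subsection{Families over the affine line}

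\begin{thm}\label{thm:family}
Let $X$ be a smooth affine variety of pure dimension $n\geq3$ and $s\colon X\to\AA^1$ a morphism. Let $(Y,o_Y)$ be a smooth $\AA^1$-contractible variety which is standard at infinity. Assume that
\begin{enumerate}
\item the scheme-theoretic fiber $Z=s^{-1}(0)$ is isomorphic to $\AA^{n-1}$;
\item there is an isomorphism $X\sm Z\cong\GG\times Y$ over $\GG$;
\item the section $\GG\times\{o_Y\}$ extends to a section $\gamma\colon\AA^1\to X$ of $s$.
\end{enumerate}
Then $X$ is $\AA^1$-contractible, and $(X,o)$ is standard at infinity for $o=\gamma(0)$.
\end{thm}
\begin{proof}
The morphism $s$ is smooth by (1) and (2). We identify $(Z,o)$ with $(\AA^{n-1},0)$. The first part of the argument uses the gluing theorem as in \cite{ADO}. Let $i$ be the inclusion of $0$ in $\AA^1$. If a motivic space $F$ over $\AA^1$ is contractible over $\GG$, then $F\simeq i_*i^*F$ by \cite[\S3, Theorem 2.21]{MV}. So $F$ is determined by its fiber at $0$. This applies to $X$, $\AA^n$, $X\sm o$ and $\AA^n\sm0$. We obtain $X\simeq\AA^n$ and $X\sm o\simeq\AA^n\sm0$ over $\AA^1$, and hence in $\HH(k)$. It remains to verify condition (b) of Definition~\ref{df:standard}.

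Let $Q_0\subset X^\an$ be compact. Choose $0<r<r'$ such that $Q_0\cap Z^\an\subset D(r)^{n-1}$ and $A(r,r')$ has a $K$-point. Lift the coordinates of $Z$ to functions $u=(u_1,\dots,u_{n-1})$ on $X$. Replacing $u$ by $u-u(\gamma(s))$, we may assume that $u$ vanishes on $\gamma$. The map $(s,u)$ is \'etale along $Z$. Apply Lemma~\ref{lm:etale} to $B(r')^{n-1}\subset Z^\an$. For small $\delta>0$ we get an open set $V\subset X^\an$ containing the polydisc $D(r')^{n-1}$ of $Z^\an$ and the disc $\gamma(D(\delta))$, with
$$
(s,u)\colon V\xrightarrow{\ \cong\ }D(\delta)\times D(r')^{n-1}.
$$
The part of $Q_0$ outside the open subset $D(\delta)\times D(r)^{n-1}$ of $V$ is compact and does not meet $Z^\an$. So there is $0<\varepsilon<\delta$ such that $Q_0\cap\{|s|\leq\varepsilon\}$ lies in $Q_V=B(\varepsilon)\times B(r)^{n-1}\subset V$.

The set $(Q_0\cup Q_V)\cap\{|s|\geq\varepsilon\}$ is a compact subset of $\GG\times Y$. It lies in $I\times Q_Y$, where $I=\{\varepsilon\leq|s|\leq R\}$ and $Q_Y\ni o_Y$ is a compact set such that $Y\sm Q_Y\to Y\sm o_Y$ is an equivalence. Consider the compact sets
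$$
Q_1=Q_V\cup(I\times Q_Y)\ \supset\ Q_2=\gamma(B(\varepsilon))\cup(I\times Q_Y)\ \supset\ Q_3=\gamma(B(R))\ \supset\ Q_4=\{o\}.
$$
We have $Q_0\subset Q_1$. We show that each map $X\sm Q_\nu\to X\sm Q_{\nu+1}$ is an equivalence. By (R1) this can be checked after intersecting with an open set containing $Q_\nu\sm Q_{\nu+1}$.

For $\nu=1$, use $D(\varepsilon)\times D(r')^{n-1}\subset V$. The map becomes the product of $D(\varepsilon)$ with
$$
D(r')^{n-1}\sm B(r)^{n-1}\to D(r')^{n-1}\sm0 .
$$
This is an equivalence by Lemma~\ref{lm:collar}(4), since $n-1\geq2$.

For $\nu=2$, use $\GG\times(Y\sm o_Y)$, which does not meet $Q_3$. The complement of $Q_2$ in it is
$$
G=\big(\GG\times(Y\sm Q_Y)\big)\cup\big((\GG\sm I)\times(Y\sm o_Y)\big).
$$
By (R1) and the choice of $Q_Y$, the inclusion of $\GG\times(Y\sm Q_Y)$ in $G$ is an equivalence. So is its inclusion in $\GG\times(Y\sm o_Y)$. Hence $G\to\GG\times(Y\sm o_Y)$ is an equivalence.

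For $\nu=3$, note that the conormal bundle of $\gamma(\AA^1)$ is trivial. Lift a basis to functions $v=(v_1,\dots,v_{n-1})$ on $X$ vanishing on $\gamma$. Then $(s,v)$ is \'etale along $\gamma$. By Lemma~\ref{lm:etale}, $Q_3$ has a neighborhood $D(R')\times D(\delta')^{n-1}$, with $R'>R$, in which it is $B(R)\times\{0\}$. By \eqref{eq:join}, the map becomes the join of $A(R,R')\to A(0,R')$ with $D(\delta')^{n-1}\sm0$. This is an equivalence by Lemma~\ref{lm:collar}(2) and (R3).
\end{proof}

\begin{cor}\label{cor:fibration}
Let $X$ be a smooth affine variety of pure dimension $n\geq3$. Suppose that $s\colon X\to\AA^1$ is a trivial $\AA^{n-1}$-bundle over $\GG$ and that $s^{-1}(0)\cong\AA^{n-1}$. Then $\Ei(X)\simeq\Ei(\AA^n)$.
\end{cor}
\begin{proof}
Only hypothesis (3) needs checking, with $Y=\AA^{n-1}$. By smoothness, a rational point of $s^{-1}(0)$ lifts to a section over $k[[s]]$. This gives a point of $k(\!(s)\!)^{n-1}$. The ring $\mathcal O(X)$ is generated by finitely many elements of $k[s^{\pm1}]\otimes\mathcal O(\AA^{n-1})$. If we truncate the point at a high enough order, these generators take values in $k[[s]]\cap k[s^{\pm1}]=k[s]$. So we get a section over $\AA^1$. A translation over $\GG$ makes it the zero section.
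\end{proof}

Nontrivial $\AA^3$-fibrations over the complex affine line have recently been constructed in connection with the cancellation problem \cite{OAI}. By Corollary~\ref{cor:fibration}, the homotopy type at infinity cannot detect a fibration of this kind if it is trivial outside one point.

\subsection{Counterexamples in every dimension}

\begin{ex}\label{ex:char0}
Let $k$ be of characteristic zero. For $a,b,d$ as in \ref{num:KR}, $m\geq0$ and $e_1,\dots,e_m\geq2$, put
$$
X_m=\{z^a-t^b=x+x^ds_1^{e_1}\cdots s_m^{e_m}\,y\}\subset\AA^{m+4},
$$
pointed by the origin. Dubouloz and Ghosh proved that this smooth variety is not isomorphic to $\AA^{m+3}$ \cite[Proposition 1]{DG}. The threefold $X_0$ is $\AA^1$-contractible, and it is standard at infinity by Theorem~\ref{thm:KR}.

For $m\geq1$, the fiber $\{s_m=0\}$ is an affine space, because its equation can be solved for $x$. The substitution $y'=s_m^{e_m}y$ identifies its complement with $\GG\times X_{m-1}$. The $s_m$-axis is a section as in Theorem~\ref{thm:family}(3). By induction, every $X_m$ is $\AA^1$-contractible and standard at infinity.
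\end{ex}

\begin{ex}\label{ex:charp}
Let $k$ be of characteristic $p>0$. Take a prime $l\neq p$ and put $g=z^{p^2}+t+t^{lp}$. The curve $\{g=0\}$ is a Segre--Nagata line; in particular it is isomorphic to $\AA^1$. For $m\geq0$ and $e_1,\dots,e_m\geq2$, consider the smooth variety
$$
X_m=\{s_1^{e_1}\cdots s_m^{e_m}\,y=g(z,t)\}\subset\AA^{m+3},
$$
pointed by the origin. For $m=1$ these are Asanuma's threefolds. For all $m\geq1$, one has $X_m\times\AA^1\cong\AA^{m+3}$ and $X_m\not\cong\AA^{m+2}$ by Gupta's theorems \cite{Gup1,Gup2}.

Here $X_0\cong\AA^2$ is standard at infinity. For $m\geq1$ the fiber $\{s_m=0\}$ is $\AA^m\times\{g=0\}\cong\AA^{m+1}$. The other hypotheses of Theorem~\ref{thm:family} hold as in Example~\ref{ex:char0}. So every $X_m$ is $\AA^1$-contractible and standard at infinity.
\end{ex}

Together the two examples prove our main result.

\begin{thm}\label{thm:main}
Let $k$ be a field and $n\geq3$. There is a smooth affine $\AA^1$-contractible hypersurface $X\subset\AA^{n+1}_k$, not isomorphic to $\AA^n_k$, such that
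$$
\Ei(X)\simeq\AA^n\sm0\simeq\Ei(\AA^n)
$$
for every choice of the complete field $K\supset k$.\qed
\end{thm}

\begin{rem}
In characteristic zero the bound $n\geq3$ is sharp, since $\AA^2$ is the only smooth affine $\AA^1$-contractible surface \cite{CR1}. In dimension three the counterexamples have moduli. For fixed $a$, $b$ and $d\geq4$, the threefolds of \ref{num:KR} with $q=1+x+c_2x^2+\dots+c_{d-2}x^{d-2}$ are pairwise non-isomorphic \cite[Proposition 2]{DG}. By Theorem~\ref{thm:KR} they all have the unstable type at infinity of $\AA^3$.
\end{rem}

\end{document}
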